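\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\fa{{\cal F}}
\newcommand\ea{{\cal E}}
\newcommand\sa{{\cal A}}
\newcommand\ba{{\cal B}}
\newcommand\fp{{{\mathbf F}_p}}
\newcommand\zz{{\mathbf Z}}
\newcommand\kk{{\mathbf K}}
\newcommand\av{{\mathbf E}}
\newcommand\md{\mathrm{MOD}}
\newcommand\ac{\mathrm{AC}^0}
\newcommand\rl{\mathrm{Res}(\mathrm{lin}_p)}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :} }

\begin{document}

\title{Collapsing constant depth proofs with modular counting to linear proof systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a CNF formula $\Phi$ let $\Phi^{(d)}$ be $\Phi$ together with the definitions of new variables naming all conjunctions of at most $d$ variables. We show that, for polylogarithmic $d$, these names let proof systems that only handle linear forms simulate constant depth Frege systems with modular counting.

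For every modulus $m$, prime or not, an $\ac[m]$-Frege refutation of $\Phi$ can be turned into a cutting planes refutation of $\Phi^{(d)}$ of quasi-polynomial size. For a prime $p$ and formulas of bounded width, $\ac[p]$-Frege systems are quasi-polynomially equivalent to resolution over $\fp$-linear equations applied to $\Phi^{(d)}$. The reason is that all levels of extension polynomials in the extended Nullstellensatz system ENS can be traded for one instance of the weak pigeonhole principle.

We also show that Extended Frege quasi-polynomially simulates the unstructured system UENS, and that pseudo-solutions with the parameters required in \cite{Kra} exist for no unsolvable system.
\end{abstract}

\section{Introduction}

Let $m \ge 2$. An $\ac[m]$-Frege system is a propositional calculus whose lines are bounded depth formulas built from $\neg, \vee, \wedge$ and connectives counting modulo $m$. For a prime $m = p$, Buss et al.\ \cite{BIKPRS} translated its proofs into low degree polynomial identities over $\fp$, at the price of several nested levels of extension variables. The resulting system ENS and its variant UENS are the subject of Kraj\'{\i}\v{c}ek's paper \cite{Kra}, which proposes to attack them through search trees querying values of polynomials.

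We ask how much the nesting really contributes. For circuits the answer is known. By the theorem of Yao, Beigel and Tarui \cite{Yao,BT}, which builds on Toda \cite{Toda}, the output of an $\ac[m]$ circuit is a function of one integer polynomial of polylogarithmic degree. For proofs one has to preserve the inferences too, and the known collapses are weaker. Maciel and Pitassi \cite{MP} treated prime powers and obtained proofs with depth three formulas: a threshold gate above modular gates above short conjunctions. Buss, Ko{\l}odziejczyk and Zdanowski \cite{BKZ} treated primes and obtained proofs whose lines amount to disjunctions of conjunctions of low degree equations.

\bigskip

Let $\Phi$ be a CNF in variables $x_1, \dots, x_N$. The CNF $\Phi^{(d)}$ has, in addition to the clauses of $\Phi$, a new variable $y_T$ and the clauses
$$
\neg y_T \vee x_i \ \ (i \in T)\ , \qquad y_T \vee \bigvee_{i \in T} \neg x_i
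$$
for each $T \subseteq \{1,\dots,N\}$ with $2 \le |T| \le d$. It is satisfiable iff $\Phi$ is. For resolution this is a modest help: it gives essentially the system $\mathrm{Res}(d)$, cf.\ \cite{AB}. Our main result is that for cutting planes the effect is much larger.

\begin{theorem} \label{main}
For all $m \ge 2$ and $\ell \ge 1$ there is a constant $c$ with the following property. Assume that a CNF $\Phi$ has a depth $\ell$ $\ac[m]$-Frege refutation, and that $S \ge 4$ bounds the size of both. Then for some $d \le (\log S)^c$ the formula $\Phi^{(d)}$ has
\begin{enumerate}
\item a stabbing planes refutation whose size and coefficients are at most $2^{(\log S)^c}$,
\item a cutting planes refutation of size at most $2^{(\log S)^c}$.
\end{enumerate}
\end{theorem}

As far as we know this is new even for Frege systems without counting connectives. It is an effective simulation in the sense of \cite{PS}, and the preprocessing depends on the refutation only through the number $d$.

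For a prime modulus we get an exact characterization. Here $\rl$ is resolution over linear equations in $\fp$, for $p=2$ also known as $\mathrm{Res}(\oplus)$. A pigeonhole refutation (Definition \ref{phdef}) is a Nullstellensatz proof that some low degree polynomials map $2n$ pigeons injectively into $n$ holes.

\begin{theorem} \label{prime}
Let $p$ be a prime and let $\{\Phi_n\}_n$ be polynomial size CNFs of bounded width. The following are equivalent:
\begin{enumerate}
\item $\Phi_n$ have $\ac[p]$-Frege refutations of some constant depth and quasi-polynomial size.
\item $\Phi_n$ have pigeonhole refutations over $\fp$ of polylogarithmic degree with quasi-polynomially many rows.
\item For some polylogarithmic $d$, $\Phi_n^{(d)}$ have $\rl$-refutations of quasi-polynomial size.
\end{enumerate}
\end{theorem}

This removes the layer of large conjunctions from the collapse in \cite{BKZ}. Resolution over polynomial equations, for which exponential lower bounds in small degree were recently proved by Braun \cite{Bra} and Pang \cite{Pang}, thus has the full strength of $\ac[p]$-Frege systems once the degree is polylogarithmic.

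\medskip

Section \ref{systems} recalls the proof systems. In Section \ref{trees} we introduce an integer version of the search trees from \cite{Kra} and show that extension variables can be eliminated from them. Theorem \ref{main} is deduced in Section \ref{cp} and Theorem \ref{prime} is proved in Section \ref{normal}. Section \ref{uens} answers, up to a quasi-polynomial, the question from \cite{Kra,Kra26} whether Extended Frege simulates UENS. We prove no new size lower bounds; Section \ref{lower} explains what the results mean for that problem. For background see \cite{prf}.

\smallskip

\noindent
{\bf Conventions}: $\log$ is binary, and $[A]$ is $1$ if $A$ holds and $0$ otherwise.

\section{The proof systems} \label{systems}

Fix a Frege system $F$ in the language $0,1,\neg,\vee,\wedge$. The system $F(\md_m)$ has in addition connectives $\md_{m,i}$, $0 \le i < m$, of unbounded arity. Its additional axioms are $\md_{m,0}(\emptyset)$, $\neg \md_{m,i}(\emptyset)$ for $i \ne 0$, and
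$$
\md_{m,i}(\Gamma,\phi) \equiv \big((\md_{m,i}(\Gamma) \wedge \neg\phi) \vee (\md_{m,i-1}(\Gamma) \wedge \phi)\big)
$$
with $i-1$ taken modulo $m$. In computing depth, a maximal block of $\vee$ (or of $\wedge$) counts as one connective. $F_\ell(\md_m)$ is the restriction to depth $\ell$. A refutation of a CNF derives $0$ from its clauses.

For the next two systems a clause is written as the inequality saying that the sum of its literals ($x$ or $1-x$) is at least $1$, and all inequalities $0 \le x \le 1$ are added. A {\bf cutting planes} refutation derives $0 \ge 1$ by non-negative linear combinations and by division with rounding. A {\bf stabbing planes} refutation \cite{SP} is a binary tree whose inner nodes branch into $g \le b$ and $g \ge b+1$, for an integer linear form $g$ and an integer $b$. At each leaf, the inequalities on the path and the initial ones must have no common real solution. The following theorem extends a result of Dadush and Tiwari \cite{DT}.

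\begin{theorem}[\cite{FGI}] \label{fgi}
If a CNF in $n$ variables has a stabbing planes refutation of size $s$ with coefficients of absolute value at most $W$, then it has a cutting planes refutation of size $s \cdot (Wn)^{O(\log s)}$.
\end{theorem}

Lines of $\rl$ (cf.\ \cite{IS,PT}) are sets of affine equations over $\fp$, read as disjunctions. Literals are written as $x=1$ and $x=0$, and the axioms are $x = 0 \vee x = 1$. One may weaken a line, delete a false equation between constants, and infer $A \vee B \vee (af+bg=0)$ from $A \vee (f=0)$ and $B \vee (g=0)$, for $a,b \in \fp$.

Lines of $\mathrm{Res}(k)$ are $k$-DNFs. It has the axioms $x \vee \neg x$ and the rules of weakening, $\wedge$-introduction, $\wedge$-elimination and cut.

\begin{theorem}[\cite{MPW}] \label{mpw}
The clauses $\bigvee_{j \le n} q_{ij}$, for $i \le 2n$, and $\neg q_{ij} \vee \neg q_{i'j}$, for $i < i' \le 2n$ and $j \le n$, have a $\mathrm{Res}(k)$-refutation with $k = (\log n)^{O(1)}$ and of size $2^{(\log n)^{O(1)}}$.
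\end{theorem}

Now let $\fa \subseteq \fp[\overline x]$ contain all $x^2-x$. An {\bf NS-refutation} of $\fa$ is an identity $\sum_{f \in \fa} h_f f = 1$, and its degree is $\max_f \deg(h_f f)$. A CNF is identified with the set containing all $x^2-x$ and the polynomial $\prod_{l \in C}(1-l)$ for each clause $C$.

A {\bf block} of accuracy $h$ and length $b$ is a list of extension polynomials
\begin{equation} \label{block}
E_i\ =\ g_i \cdot \prod_{u \le h} \Big(1 - \sum_{j \le b} r_{uj} g_j\Big)\ , \qquad i \le b\ ,
\end{equation}
where the extension variables $r_{uj}$ are introduced by this block only. An {\bf ENS-refutation} with $\ell$ levels uses a collection $\ea$ of blocks divided into levels $1, \dots, \ell$. The polynomials $g_j$ of a block may contain $\overline x$ and the variables introduced at lower levels. The refutation is an NS-refutation of $\fa$, $\ea$ and all $r^p - r$. We write $|\ea|$ for the total length of the blocks.

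\begin{theorem}[{\cite[Thm.6.7(1)]{BIKPRS}}] \label{bikprs}
Let $\ell$ be a constant and let $\fa_n$ be polynomial size systems of bounded degree having $F_\ell(\md_p)$-refutations with $k$ steps. Then for every $h \ge 1$ they have ENS-refutations of accuracy $h$ with $\ell + O(1)$ levels, $|\ea| \le k^{O(1)}$ and degree at most $(O(1) + \log k)(h+1)^{O(\ell)}$. The constants do not depend on $h$.
\end{theorem}

In a {\bf UENS-refutation} the set $\ea$ consists instead of fewer than $e^{h/p}$ polynomials of the form
\begin{equation} \label{unstr}
(g_1 - r_{i_1}) \cdot \ldots \cdot (g_h - r_{i_h})\ .
\end{equation}
Here $r_{i_1}, \dots, r_{i_h}$ are distinct extension variables that do not occur in $g_1, \dots, g_h$. Their occurrences in other members of $\ea$ are not restricted.

\section{Search trees over the integers} \label{trees}

For a finite set $X$ of variables let $\zz[X]$ be the ring of multilinear integer polynomials, multiplied subject to $x^2 = x$. It is the ring of all functions $\{0,1\}^X \to \zz$. The {\bf weight} $\|g\|$ is the sum of the absolute values of the coefficients. Thus $g$ is a sum of $\|g\|$ signed monomials, and $\|gg'\| \le \|g\| \|g'\|$. We call $g$ {\bf $t$-small} if $\deg g \le t$ and $\|g\| \le 2^t$. A {\bf literal} is any of $0, 1, x, 1-x$.

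An {\bf oracle} over $X$ is an arbitrary map $\omega : \zz[X] \to \zz$ with $|\omega(g)| \le \|g\|$. It may violate the {\bf ring laws}
$$
\omega(1) = 1\ ,\quad \omega(g+g') = \omega(g) + \omega(g')\ ,\quad \omega(gg') = \omega(g)\,\omega(g')\ .
$$
As in \cite{Kra}, a pair violating the last law is a {\bf conflict pair}. A {\bf system} over $X$ is a set of axioms, each being a condition on the values of $\omega$ at one or two polynomials.

\begin{definition}
A {\bf $t$-tree} is a decision tree of height at most $t$ whose nodes ask for the values of an oracle at $t$-small polynomials. It {\bf refutes} a system $\sa$ if, for every oracle, the answers on its path exhibit a violation of a ring law or of an axiom of $\sa$.
\end{definition}

Such a tree is a winning strategy in a game in the style of Pudl\'ak and Buss \cite{PB}.

A {\bf layer} over $X$ is a set $Z$ of new variables with a polynomial $g_z \in \zz[X]$ and one axiom for each $z \in Z$. There are two kinds.
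\begin{itemize}
\item In a {\bf $p$-layer}, $p$ a prime, the axioms are $\omega(z) = [\,p \nmid \omega(g_z)\,]$.
\item In an {\bf $\vee$-layer} each $g_z$ is a sum of literals, and the axioms are $\omega(z) = [\,\omega(g_z) \ne 0\,]$.
\end{itemize}
The layer is $t$-small if all $g_z$ are $t$-small and, in the second case, have at most $2^t$ summands. We write $\sa + Z$ for $\sa$ with the axioms of $Z$ added.

\begin{theorem} \label{elim}
Let $t \ge 2$, let $\sa$ be a system over $X$ and let $Z$ be a $t$-small layer over $X$. If a $t$-tree refutes $\sa + Z$, then a $t^{O(1)}$-tree refutes $\sa$. The constant is absolute for $\vee$-layers and depends only on $p$ for $p$-layers.
\end{theorem}

The proof takes the rest of the section. From an oracle over $X$ we shall compute an oracle over $X \cup Z$, in such a way that every violation by the latter can be traced back to a violation by the former. We first set up a language for this tracing.

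\medskip

Fix $t$ and a system $\ba$. We say {\em few} for $t^{O(1)}$, {\em small} for $t^{O(1)}$-small and {\em cheap tree} for $t^{O(1)}$-tree. A {\bf test} is a property of oracles decided by a cheap tree. It is {\bf safe} if some cheap tree exhibits a violation of a ring law or of an axiom of $\ba$ for every oracle failing the test. So instances of ring laws and axioms with small polynomials are safe, and a cheap tree refutes $\ba$ iff the identically false test is safe.

When we call a family of tests safe, the implicit constants are the same for all its members. The next lemma increases the constants, but its uses will be nested only a bounded number of times.

\begin{lemma} \label{rules}
Let $n \le 2^{t^{O(1)}}$.
\begin{enumerate}
\item {\rm (Deduction)} Assume that for each oracle failing a test $A$, a cheap tree finds a member of a given safe family that the oracle also fails. Then $A$ is safe. In particular, a test implied by few safe tests is safe.
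\item {\rm (Induction)} Let $A_0, \dots, A_n$ be tests. If $A_0$ and all $A_i \to A_{i+1}$ are safe, so is $A_n$.
\item {\rm (Summation)} Let $A$ be a test, $g_1, \dots, g_n$ small polynomials and $a_1, \dots, a_n$ numbers. If all tests $A \to \omega(g_i) \le a_i$ are safe, so is $A \to \omega(\sum_i g_i) \le \sum_i a_i$. The same holds for $\ge$ and $=$.
\end{enumerate}
\end{lemma}

\prf
For 1, run the given tree and then the tree witnessing the safety of the test it found. For 2, if $A_n$ fails and $A_0$ holds, binary search finds $i$ such that $A_i$ holds and $A_{i+1}$ fails. For 3, apply 2 to the partial sums, which are small.
\qed

Deduction allows us to argue by cases on anything computed by a cheap tree. It also shows that $\omega$ safely commutes with few additions, subtractions and multiplications, as long as the intermediate results are small. If $g$ is small and $0/1$-valued, then $g^2 = g$ and so $\omega(g) \in \{0,1\}$ is safe. Let $\sigma$ be a sum of at most $2^{t^{O(1)}}$ literals and let $l$ be one of them. Summation applied to $\sigma - l$ shows that
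\begin{equation} \label{pos}
\omega(\sigma)\ \ge\ \omega(l)\ \ge\ 0
\end{equation}
is safe.

The next lemma is the binary search from \cite[Lemma 4.3]{Kra}.

\begin{lemma} \label{mono}
Given a $t$-small conflict pair $g, g'$, one can find by $O(t)$ queries to $2t$-small polynomials either a violation of additivity or a conflict pair of monomials of degree at most $t$.
\end{lemma}

\prf
If $\|g\| \ge 2$, write $g = g_1 + g_2$ by dividing its signed monomials into two halves, and query $g_1, g_2, g_1g', g_2g'$. Unless additivity is violated, one of the pairs $g_i, g'$ is a conflict pair. Repeat this, and then treat $g'$ in the same way. We end with two signed monomials. The signs are removed by additivity, as $\omega(0) = 0$.
\qed

Let $\sa$ and $Z$ be as in Theorem \ref{elim}, and let $T$ be a $t$-tree refuting $\sa + Z$. Let $\ba \supseteq \sa$ be a system over some $X' \supseteq X$. For an oracle $\omega$ over $X'$ put $a_x := \omega(x)$ for $x \in X$, and let $a_z$ be the right-hand side of the axiom of $z$. For a monomial $w$ over $X \cup Z$ let $a_w$ be the product of $a_y$ over its variables $y$.

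\begin{lemma} \label{sim}
Assume that to each oracle $\omega$ over $X'$ we assign an oracle $\omega'$ over $X \cup Z$, whose values at $2t$-small polynomials are computed from $\omega$ by cheap trees. Assume that the following tests are safe:
\begin{enumerate}
\item[(a)] $\omega'(G+G') = \omega'(G) + \omega'(G')$, whenever $G$, $G'$ and $G+G'$ are $2t$-small,
\item[(b)] $\omega'(w) = a_w$, for monomials $w$ of degree at most $2t$.
\end{enumerate}
Then a cheap tree refutes $\ba$.
\end{lemma}

\prf
By (b) the test $\omega'(1) = 1$ is safe. All $a_y$ are safely in $\{0,1\}$, so (b) also makes the multiplicativity of $\omega'$ safe for monomials of degree at most $t$. By (a) and Lemma \ref{mono} it is then safe for all $t$-small pairs.

For $t$-small $g \in \zz[X]$ the test $\omega'(g) = \omega(g)$ is safe. For monomials this follows from (b), and in general from induction on the signed monomials of $g$. Hence it is safe that $\omega'$ satisfies any given axiom of $\sa$ about $t$-small polynomials. As $\omega'(z) = a_z$ is safe, the same holds for the axioms of $Z$.

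Now run $T$ on $\omega'$. This is a cheap tree over $\omega$, and for every $\omega$ it finds a failure of one of the safe tests above.
\qed

We start with $p$-layers. The tool is modulus amplification, as in \cite{Toda,Yao,BT}.

\begin{lemma} \label{modlayer}
Theorem \ref{elim} holds for $p$-layers.
\end{lemma}

\prf
We use Lemma \ref{sim} with $\ba = \sa$. Let $\mu(y) := 3y^2 - 2y^3$, so that $1 - \mu(y) = (1-y)^2(1+2y)$. If $a \in \{0,1\}$ and $y \equiv a \pmod M$, then $\mu(y) \equiv a \pmod{M^2}$. Put $j := \lceil \log(2t+3) \rceil$ and $P := p^{2^j} > 2^{2t+2}$, and define
$$
\hat z\ :=\ \mu^{(j)}(g_z^{\,p-1})\ \in\ \zz[X]\ ,
$$
where $\mu^{(j)}$ is the $j$-th iterate. This polynomial is $O(3^j p t)$-small, and hence small. The test $\omega(\hat z) = \mu^{(j)}(\omega(g_z)^{p-1})$ is safe. By Fermat's theorem so is $\omega(\hat z) \equiv a_z \pmod P$.

For $2t$-small $G \in \zz[X \cup Z]$ let $\hat G$ result from substituting $\hat z$ for each $z$ in the multilinear form of $G$. The map $G \mapsto \hat G$ is additive and $\hat G$ is small. Let $\omega'(G)$ be the integer of absolute value at most $\|G\|$ that is congruent to $\omega(\hat G)$ modulo $P$. There is at most one. If there is none, or if $G$ is not $2t$-small, put $\omega'(G) := 0$.

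For a monomial $w$ the test $\omega(\hat w) \equiv a_w \pmod P$ is safe, and this gives (b). By induction on the signed monomials of $G$, it is safe that the integer defining $\omega'(G)$ exists. Therefore $\omega'(G+G') - \omega'(G) - \omega'(G')$ is safely a multiple of $P$. Its absolute value is at most $3 \cdot 2^{2t} < P$, and this gives (a).
\qed

For disjunctions we use the approximation by random parities of \cite{Raz,Smo}, generated from a short seed. We do not try to select a good seed. One integer query sums over all seeds, and the error is then rounded away.

\begin{lemma} \label{orlayer}
If $Z$ is an $\vee$-layer, then there is a small $2$-layer $U$ over $X$ such that a cheap tree refutes $\sa + U$.
\end{lemma}

\prf
Put $h := 4t+4$ and $Q := 2^h$, and identify the field $\kk$ of size $Q$ with ${\mathbf F}_2^h$. For $\beta \in \kk$ let $M_\beta$ be the $0/1$ matrix of multiplication by $\beta$. A {\em seed} is a tuple $\alpha \in \kk^t$.

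For each $z \in Z$ take a separate complete binary tree of height $t$, and write the summands of $g_z$, padded by zeros, at its leaves. For a node $v$ and a seed $\alpha$ define $L_v^\alpha \in \zz[X]^h$ as follows. At a leaf with literal $l$ it is $(l,0,\dots,0)$. At a node of height $s \ge 1$ with children $v0$ and $v1$ it is
$$
L_v^\alpha\ :=\ L_{v0}^\alpha + M_{\alpha_s} L_{v1}^\alpha\ ,
$$
computed over the integers. The entries $L^\alpha_{v,i}$ have degree at most $1$ and weight at most $2(h+1)^t$. The layer $U$ has for all $v$ and $\alpha$ a variable $u_v^\alpha$, with the small polynomial $1 - \prod_{i \le h}(1 - L_{v,i}^\alpha)$.

Put $\ba := \sa + U$ and let $\omega$ be an oracle over $X \cup U$. Let $H_v^\alpha \in \kk$ be the vector of the values $\omega(L_{v,i}^\alpha)$ modulo $2$. The tests
\begin{equation} \label{hash}
H_v^\alpha = H_{v0}^\alpha + \alpha_s H_{v1}^\alpha
\qquad \mbox{and} \qquad
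\omega(u_v^\alpha) = [H_v^\alpha \ne 0]
\end{equation}
are safe. Write $z^\alpha$ for the variable $u_v^\alpha$ at the root of the tree of $z$. For a family of small polynomials $g^\alpha$ put
$$
\av(g^\alpha)\ :=\ Q^{-t} \cdot \omega\Big(\sum_\alpha g^\alpha\Big)\ .
$$
This number is obtained by one small query. Let $e_z^\alpha$ be $z^\alpha$ if $a_z = 0$, and $1 - z^\alpha$ if $a_z = 1$.

\medskip
\noindent
{\bf Claim.} {\em The test $\av(e_z^\alpha) \le t/Q$ is safe.}
\medskip

Assume first that $a_z = 0$, that is, $\omega(g_z) = 0$. If $\omega(z^\alpha) \ne 0$, then by (\ref{hash}) we can descend from the root through nodes with $H_v^\alpha \ne 0$ to a leaf with $\omega(l) \ne 0$. This contradicts (\ref{pos}). So in this case $\omega(z^\alpha) = 0$ is safe for each $\alpha$, and summation gives the claim.

Assume now that $a_z = 1$. Binary search in the sum $g_z$ finds a leaf with $\omega(l) \ne 0$, and hence with $\omega(l) = 1$. Let $v_0, \dots, v_t$ be the path from this leaf to the root, and put
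$$
b_s^\alpha\ :=\ u_{v_{s-1}}^\alpha (1 - u_{v_s}^\alpha)\ , \qquad 1 \le s \le t\ .
$$
Since $\omega(u_{v_0}^\alpha) = 1$, for each $\alpha$ we safely have
\begin{equation} \label{cover}
\omega\Big(1 - z^\alpha - \sum_s b_s^\alpha\Big)\ \le\ 0\ .
\end{equation}
Fix $s$, and let $\Lambda$ be a set of $Q$ seeds that differ only in the $s$-th coordinate. The values $H_0, H_1$ at the two children of $v_s$ are the same for all $\alpha \in \Lambda$. By (\ref{hash}), $\omega(b_s^\alpha) = 1$ implies that they are not both zero and that $H_0 + \alpha_s H_1 = 0$. This is possible for at most one value of $\alpha_s$. Hence $\omega(b_s^\alpha b_s^{\alpha'}) = 0$ is safe for distinct $\alpha, \alpha' \in \Lambda$.

The polynomial $Y := \sum_{\alpha \in \Lambda} b_s^\alpha$ satisfies
$$
Y^2 - Y\ =\ \sum_{\alpha \ne \alpha' \in \Lambda} b_s^\alpha b_s^{\alpha'}\ .
$$
By summation $\omega(Y)^2 = \omega(Y)$ is safe, and so is $\omega(Y) \le 1$. Summing over the $Q^{t-1}$ sets $\Lambda$ gives $\av(b_s^\alpha) \le 1/Q$. Summing (\ref{cover}) over all seeds now proves the claim.

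\medskip

For $G \in \zz[X \cup Z]$ let $G^\alpha$ result from replacing each $z$ by $z^\alpha$. Let $w$ be a monomial of degree at most $2t$. Safely, $\omega(w^\alpha)$ is a product of $0/1$ values and $\omega(e_z^\alpha) = |\omega(z^\alpha) - a_z|$. So for both signs and every $\alpha$ the test
$$
\omega\Big(\pm w^\alpha - \sum_{z \mbox{\scriptsize\ in } w} e_z^\alpha\Big)\ \le\ \pm a_w
$$
is safe. By summation and the claim, so is
\begin{equation} \label{close}
|\av(w^\alpha) - a_w|\ \le\ \eta := 2t^2/Q\ .
\end{equation}
Note that $2^{2t}\eta \le 1/8$.

For $2t$-small $G$ let $\omega'(G)$ be the integer of absolute value at most $\|G\|$ that lies within $1/8$ of $\av(G^\alpha)$. In all remaining cases put $\omega'(G) := 0$. Condition (b) of Lemma \ref{sim} follows from (\ref{close}). By (\ref{close}) and induction on signed monomials, $\av(G^\alpha)$ safely lies within $\|G\|\eta$ of an integer of absolute value at most $\|G\|$. As $\av$ is safely additive, the integer $\omega'(G+G') - \omega'(G) - \omega'(G')$ safely has absolute value at most $3/8$. This is condition (a).
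\qed

\noindent
{\bf Proof of Theorem \ref{elim}.}
The case of $p$-layers is Lemma \ref{modlayer}. For an $\vee$-layer apply Lemma \ref{orlayer}, and then remove $U$ by Lemma \ref{modlayer} with $p = 2$ and with $t^{O(1)}$ in place of $t$.
\qed

\section{The simulation by cutting planes} \label{cp}

For a CNF $\Phi$ let $\sa_\Phi$ be the system with the axiom $\omega(\sum_{l \in C} l) \ne 0$ for each clause $C$. In this section the implicit constants may depend on $F$ and $m$.

\begin{lemma} \label{frege}
Assume that $\Phi$ has an $F_\ell(\md_m)$-refutation of size $S$. Then there are $O(\ell)$ successive $O(\log S)$-small layers $Z_1, Z_2, \dots$ such that a $(\log S)^{O(1)}$-tree refutes $\sa_\Phi + Z_1 + Z_2 + \cdots$.
\end{lemma}

\prf
By induction on depth we assign a literal $\langle\phi\rangle$ to each subformula $\phi$ of the refutation.
\begin{itemize}
\item Atoms and constants are assigned to themselves, and $\langle\neg\phi\rangle := 1 - \langle\phi\rangle$.

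\item Let $\phi$ be built by $\vee$ from formulas $\phi_i$ that are not disjunctions. Put $\sigma_\phi := \sum_i \langle\phi_i\rangle$, and let $\langle\phi\rangle$ be a variable $z$ of an $\vee$-layer with $g_z = \sigma_\phi$. Conjunctions are treated dually.

\item Let $\phi$ be $\md_{m,i}(\Gamma)$ and put $\sigma := m - i + \sum_{\psi \in \Gamma} \langle\psi\rangle$. For each prime $p$ and each $j \ge 0$ with $p^{j+1} \mid m$, introduce a variable of a $p$-layer with the polynomial $\binom{\sigma}{p^j}$. This is an elementary symmetric polynomial of bounded degree in $O(S)$ literals. Let $z$ be a variable of an $\vee$-layer with $g_z$ the sum of these variables, and put $\langle\phi\rangle := 1 - z$.
\end{itemize}
Each depth needs one $p$-layer for every prime $p \mid m$, followed by one $\vee$-layer.

We use the terminology of Section \ref{trees} for the resulting system and $t = O(\log S)$. Put $val(\phi) := \omega(\langle\phi\rangle)$. It is safely $0$ or $1$, and it safely commutes with negation.

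If $\phi$ is not a disjunction, put $\sigma_\phi := \langle\phi\rangle$. Then $val(\phi) = [\omega(\sigma_\phi) \ne 0]$ is safe for every $\phi$. We have $\sigma_{\psi \vee \chi} = \sigma_\psi + \sigma_\chi$, and by (\ref{pos}) both summands have non-negative values. So $val$ safely commutes with binary $\vee$, and dually with binary $\wedge$.

In the modular case, the identity $k!\binom{\sigma}{k} = \sigma(\sigma-1)\cdots(\sigma-k+1)$ makes $\omega(\binom{\sigma}{k}) = \binom{\omega(\sigma)}{k}$ safe for $k \le m$. The test $\omega(\sigma) \ge 0$ is safe too. By Lucas's theorem $\binom{a}{p^j}$ is congruent modulo $p$ to the $j$-th base $p$ digit of $a$. Hence the test
$$
val(\md_{m,i}(\Gamma))\ =\ \Big[\ \omega\Big(\sum_{\psi \in \Gamma} \langle\psi\rangle\Big) \equiv i \pmod m\ \Big]
$$
is safe.

It follows that the $\md_m$-axioms and the clauses of $\Phi$ occurring in the refutation safely have value $1$. The rules of $F$ are sound schemes of bounded size. So for each inference it is safe that if the premises have value $1$, then so has the conclusion.

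Let $\theta_1, \dots, \theta_k$ be the lines of the refutation, and let $A_i$ be the test
$$
\omega\Big(\sum_{j \le i} (1 - \langle\theta_j\rangle)\Big)\ =\ 0\ .
$$
By (\ref{pos}) the test $A_i \to val(\theta_j) = 1$ is safe for $j \le i$. Hence $A_i \to A_{i+1}$ is safe, and by induction so is $A_k$. But $\theta_k$ is the constant $0$, so the false test is safe.
\qed

\begin{lemma} \label{tosp}
If a $t$-tree refutes $\sa_\Phi$, then $\Phi^{(2t)}$ has a stabbing planes refutation of size $2^{O(t^2)}$ with coefficients at most $2^{O(t)}$.
\end{lemma}

\prf
Extend each path that exhibits a conflict pair by the search from Lemma \ref{mono}. If the search ends with two monomials, query also all their variables. The new tree has height $O(t)$ and $2t$-small queries. We may assume that no query is repeated on a path, so every path is followed by some oracle.

Read each query $g$ as an affine form in the variables of $\Phi^{(2t)}$. Replace it by a sequence of binary branchings into the cases $g = a$, for integers $|a| \le \|g\|$, and the two cases $g \le -\|g\|-1$ and $g \ge \|g\|+1$. The last two are infeasible over the unit cube. The size and the coefficients are as stated.

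Assume that a real point satisfies the inequalities of $\Phi^{(2t)}$ and the equations on a path. Then the path violates neither $\omega(1) = 1$, nor additivity, nor an axiom of $\sa_\Phi$. So it contains a conflict pair of monomials, together with the values of their variables. These values are integers in the unit interval. The inequalities defining $y_T$ then force $y_T = \prod_{i \in T} x_i$ for both monomials and for their product. So the pair is not a conflict pair, which is a contradiction.
\qed

\noindent
{\bf Proof of Theorem \ref{main}.}
Take the tree from Lemma \ref{frege} and remove the layers by Theorem \ref{elim}, the last one first. This gives a $t$-tree refuting $\sa_\Phi$, with $t = (\log S)^{2^{O(\ell)}}$. Put $d := 2t$. Part 1 follows from Lemma \ref{tosp}. As $\Phi^{(d)}$ has at most $(S+1)^d$ variables, part 2 follows from Theorem \ref{fgi}.
\qed

\section{A normal form for ENS} \label{normal}

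Fix a prime $p$. Over $\fp$ we can no longer count the seeds. However, the claim in the proof of Lemma \ref{orlayer} has the shape of a pigeonhole argument, and this is enough. The weak pigeonhole principle was used to choose good random bits already in \cite{BKZ}. The new point is that a single instance of it, made of low degree polynomials, handles all levels together.

\begin{definition} \label{phdef}
A {\bf pigeonhole refutation} of $\fa \subseteq \fp[\overline x]$ of degree $D$ is a $2n \times n$ matrix of polynomials $\pi_{ij} \in \fp[\overline x]$ of degree at most $D$, for some $n \ge 1$, such that:
\begin{enumerate}
\item at every point of $\{0,1\}^N$ all entries are $0$ or $1$, and each column contains at most one $1$,
\item for every row $i$ the set $\fa \cup \{\pi_{i1}, \dots, \pi_{in}\}$ has an NS-refutation of degree at most $D$.
\end{enumerate}
\end{definition}

At a solution of $\fa$ every row would contain a $1$, so this is a sound proof system. It has no extension variables.

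\begin{theorem} \label{nf}
Assume that $\fa$ has an ENS-refutation of degree $d$ with $\ell$ levels, with $|\ea| \le S$ where $S \ge 2$, and of accuracy $h \ge (p-1)\lceil \log 4S \rceil$. Then $\fa$ has a pigeonhole refutation of degree $O(d \log S)$ with $2^{O(\ell \log^2 S)}$ rows.
\end{theorem}

\prf
Put $k := \lceil \log 4S \rceil$ and $t := \lceil \log S \rceil$. Let $\kk$ be the field of size $Q := p^k \ge 4S$, with a fixed basis over $\fp$. Choose $\fp$-linear maps $\varphi_1, \dots, \varphi_h : \kk \to \fp$ that include all non-zero multiples of the $k$ coordinate functions. Then every $\beta \ne 0$ has $\varphi_u(\beta) = 1$ for some $u$.

A {\em seed} is now an array $\alpha = (\alpha_{\lambda s}) \in \kk^{\ell \times t}$. There are $R := Q^{\ell t}$ seeds, and they will index the rows.

Consider a block (\ref{block}) of length $b$ at level $\lambda$. Write $g_1, \dots, g_b$, padded by zeros, at the leaves of a complete binary tree of height $\lceil \log b \rceil$. The trees of all blocks together have fewer than $2S$ inner nodes. Let $c_j(\alpha)$ be the product of $\alpha_{\lambda s}$ over the heights $s$ of the nodes at which the path from the root to leaf $j$ turns right. Substitute
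$$
r_{uj}\ :=\ \varphi_u(c_j(\alpha))\ .
$$
Do this in all blocks, and write $g^\alpha \in \fp[\overline x]$ for the result of the substitution in a polynomial $g$.

Define $H_v^\alpha \in \kk[\overline x]$ to be $g_j^\alpha$ at leaf $j$, and
$$
H_v^\alpha\ :=\ H_{v0}^\alpha + \alpha_{\lambda s} H_{v1}^\alpha
$$
at a node $v$ of height $s \ge 1$. At the root we get $H^\alpha := \sum_j c_j(\alpha) g_j^\alpha$. Therefore on $\{0,1\}^N$
\begin{equation} \label{sub}
E_i^\alpha\ =\ g_i^\alpha \cdot \prod_{u \le h} \big(1 - \varphi_u(H^\alpha)\big)\ .
\end{equation}
For an inner node $v$ let $B_v^\alpha$ be the multilinear polynomial over $\fp$ that on $\{0,1\}^N$ equals
$$
[\,H_{v1}^\alpha \ne 0 \ \mbox{ and }\ H_v^\alpha = 0\,]\ .
$$
From now on we consider only blocks that contribute a non-zero term to the refutation. In them $\deg g_j \le d/h$ for all $j$. The vanishing of the $k$ coordinates of $H_v^\alpha$ is thus expressed in degree $k(p-1)d/h \le d$, and $\deg B_v^\alpha \le 2d$.

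The columns are the pairs $(v,\Lambda)$, where $v$ is an inner node, of height $s$ at level $\lambda$ say, and $\Lambda$ is a set of $Q$ seeds differing only in the entry $\alpha_{\lambda s}$. There are at most $2S \cdot R/Q \le R/2$ columns. The entry in row $\alpha$ and column $(v,\Lambda)$ is $B_v^\alpha$ if $\alpha \in \Lambda$, and $0$ otherwise. Adding zero columns and dropping at most one row gives the matrix the required shape.

\medskip

We check condition 1. The polynomials $g_j^\alpha$ of a block at level $\lambda$ depend only on the entries of $\alpha$ belonging to lower levels. So $H_{v0}^\alpha$ and $H_{v1}^\alpha$ are the same for all $\alpha \in \Lambda$. At a point where $H_{v1}^\alpha \ne 0$, only one value of $\alpha_{\lambda s}$ makes $H_v^\alpha$ vanish.

We check condition 2. Assume that $E_i^\alpha \ne 0$ at a point of $\{0,1\}^N$. By (\ref{sub}) and the choice of $\varphi_u$, we have $g_i^\alpha \ne 0$ and $H^\alpha = 0$ there. So among the ancestors $v_1, v_2, \dots$ of leaf $i$ there is a node $v$ with value zero and with a child of non-zero value. Then $H_{v1}^\alpha \ne 0$, because otherwise both children would have value zero. That is, $B_v^\alpha = 1$. Consequently on $\{0,1\}^N$
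$$
E_i^\alpha\ =\ E_i^\alpha \cdot \sum_s B_{v_s}^\alpha \prod_{s' < s} (1 - B_{v_{s'}}^\alpha)\ .
$$
Apply the substitution to the ENS-refutation, which makes all $r^p - r$ vanish, and replace each $E_i^\alpha$ by this expression. We get a combination of $\fa$ and the entries of row $\alpha$ that has degree at most $d + 2dt$ and equals $1$ on $\{0,1\}^N$. It differs from $1$ by a combination of the polynomials $x^2-x$ of no larger degree.
\qed

\begin{lemma} \label{toreslin}
Assume that a CNF $\Phi$ of size $s$ and width at most $D$ has a pigeonhole refutation of degree $D$ with $2n$ rows, $n \ge 2$. Then for some $d = D (\log 2n)^{O(1)}$ the formula $\Phi^{(d)}$ has a $\rl$-refutation of size $s^{O(d)}\, 2^{(\log 2n)^{O(1)}}$.
\end{lemma}

\prf
Take $k$ from Theorem \ref{mpw} and put $d := 3kD$. We compute modulo $x^2 = x$, and identify multilinear polynomials of degree at most $d$ with affine forms in the variables of $\Phi^{(d)}$. The following two derived rules take $s^{O(d)}$ steps each.

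\smallskip

(i) {\em From $A \vee (f = 0)$ infer $A \vee (fg = 0)$, provided $\deg f + \deg g \le d$.}
It suffices to treat a variable $g = x$, and then iterate and add. We derive
$$
x = 1\ \vee\ xf = 0 \qquad \mbox{and} \qquad x = 0\ \vee\ xf - f = 0\ .
$$
For a monomial $f$ both follow from the defining clauses by a case analysis on at most $d+2$ variables. For general $f$ they follow by linear combinations. Resolving them on $x$ gives $xf = 0 \vee xf - f = 0$, and it remains to add $f = 0$ to the second equation.

\smallskip

(ii) {\em If $g$ is $0/1$-valued and $\deg g \le D$, derive $g = 0 \vee g = 1$.}
Derive $\bigvee_{a \in \fp} (g = a)$ by adding the terms of $g$ one at a time. For $a \ne 0, 1$ multiply $g - a$ by $g + a - 1$. The product is the non-zero constant $a - a^2$, so this disjunct can be deleted.

\smallskip

Now take the refutation from Theorem \ref{mpw}. Put $q_{ij}^* := \pi_{ij}$ and $(\neg q_{ij})^* := 1 - \pi_{ij}$. For a conjunction $\tau$ let $\tau^*$ be the corresponding product, and replace $\tau$ by the equation $\tau^* = 1$.

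The axioms $q \vee \neg q$ are covered by (ii). For $\wedge$-introduction and $\wedge$-elimination use (i) and the identities
$$
fg - 1 = g(f-1) + (g-1)\ , \qquad f - 1 = (1-f)(fg-1)\ ,
$$
which hold for $0/1$-valued $f$ and $g$. A cut reduces to $\wedge$-eliminations and cuts on literals, and these are linear combinations.

For a hole clause start with $\pi_{ij} = 0 \vee \pi_{ij} - 1 = 0$ and multiply the second equation by $\pi_{i'j}$. As $\pi_{ij}\pi_{i'j} = 0$, it becomes $\pi_{i'j} = 0$.

For the pigeon clause of row $i$, first derive by (i) the equation $\prod_{l \in C}(1-l) = 0$ from each clause $C$ of $\Phi$. Take also the lines $\pi_{ij} = 1 \vee \pi_{ij} = 0$. Multiply the clause equations and the equations $\pi_{ij} = 0$ by their coefficients in the NS-refutation for row $i$, and add them. The result is $\bigvee_j (\pi_{ij} = 1) \vee (1 = 0)$.
\qed

\noindent
{\bf Proof of Theorem \ref{prime}.}
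Assume 1. A clause of bounded width has a constant size derivation from its polynomial equation, so Theorem \ref{bikprs} applies. It bounds $|\ea|$ by a quasi-polynomial $S$ independent of $h$. Taking $h := (p-1)\lceil \log 4S \rceil$ makes the degree polylogarithmic, and Theorem \ref{nf} gives 2.

Lemma \ref{toreslin} shows that 2 implies 3.

That 3 implies 1 is the usual simulation of $\rl$ by Frege systems. Replace each $y_T$ by the conjunction it names, and each linear equation by a $\md_p$ formula. The defining clauses and the rules then have polynomial size derivations of a fixed depth, by induction on the number of summands.
\qed

\section{UENS and Extended Frege} \label{uens}

The soundness of UENS rests on a random choice of all extension variables. They may depend on each other circularly, so the method of Section \ref{normal} does not apply. We derandomize the choice by a Nisan--Wigderson generator \cite{NW} based on majority (cf.\ also \cite{FSUV}). The analysis is a multi-output form of Smolensky's dimension argument \cite{Smo93}.

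As in \cite{Kra}, the bit size of a refutation refers to the dense representation of polynomials. We include in it the size of $\fa$.

\begin{theorem} \label{ef}
If $\fa$ has a UENS-refutation of degree $d$ and bit size $s$, then it has an Extended Frege refutation of size $s^{O(1)} 2^{d^{O(1)}}$. In particular, it has one of size $2^{(\log s)^{O(1)}}$.
\end{theorem}

\begin{lemma} \label{hit}
Let $\ea$ be a set of fewer than $e^{h/p}$ polynomials (\ref{unstr}) of degree at most $d$. There is an explicit list of $2^{d^{O(1)}}$ assignments $\overline b$ to the extension variables such that, for every $\overline a \in \{0,1\}^N$, all of $\ea$ vanishes at $\overline a, \overline b$ for some $\overline b$ in the list.
\end{lemma}

\prf
We may assume that $\ea \ne \emptyset$, and so $h \le d$. At most $M \le d e^d$ variables serve as some $r_{i_u}$ in (\ref{unstr}). Call them $r_1, \dots, r_M$ and set all other extension variables to $0$.

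Since $1 - 1/p < e^{-1/p}$, we can fix an integer $j$ and a rational $\epsilon > 0$ such that
$$
\rho\ :=\ \kappa \cdot (1/2 + \epsilon)^j\ \le\ e^{-1/p}\ , \quad \mbox{ where }\ \kappa := 2^j - \lfloor 2^j/p \rfloor\ .
$$
Fix a map $\psi : \{0,1\}^j \to \fp$ taking each value at least $\lfloor 2^j/p \rfloor$ times.

Put $\delta := \lceil \log 2jM \rceil = O(d)$, and let $k$ be a prime between $Cd^8$ and $2Cd^8$ for a large constant $C$. The graphs of $jM$ distinct polynomials of degree less than $\delta$ over ${\mathbf F}_k$ are $k$-element subsets of a set of size $k^2$. Any two share fewer than $\delta$ points. Allot $j$ of these sets to each $r_i$. For $y \in \{0,1\}^{k^2}$ let $b_i(y)$ be the value of $\psi$ on the majorities of $y$ over the sets of $r_i$. The list consists of all $\overline b(y)$.

Fix $\overline a$ and one polynomial (\ref{unstr}). We show that it is non-zero for at most a fraction $\rho^h$ of all $y$. As $|\ea|\rho^h < 1$, this proves the lemma.

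Let $I_1, \dots, I_n$, with $n = jh$, be the sets allotted to $r_{i_1}, \dots, r_{i_h}$. Let $J_\nu$ consist of the points of $I_\nu$ lying in none of the other $n-1$ sets, so that $|J_\nu| \ge k - n\delta$. Fix arbitrarily all bits of $y$ outside $J := \bigcup_\nu J_\nu$. Each $b_i$ occurring in $g_1, \dots, g_h$ now depends on at most $jn\delta$ bits. Therefore the sets
$$
Y_c\ :=\ \{y \in \{0,1\}^J \mid g_u(\overline a, \overline b(y)) = c_u \mbox{ for all } u \le h\}\ , \qquad c \in {\mathbf F}_p^h\ ,
$$
which partition $\{0,1\}^J$, have characteristic functions of degree at most $D := (p-1)hd \cdot jn\delta = O(d^4)$.

For $\beta \in \{0,1\}^n$ let $X_\beta$ be the set of $y \in \{0,1\}^J$ for which the majority over $I_\nu$ is $\beta_\nu$, for all $\nu$. It lies in a product of Hamming balls of radius $k/2$, one in each $\{0,1\}^{J_\nu}$. Hence every function $X_\beta \to \fp$ is given by a polynomial of degree at most $k/2$ in each group of variables $J_\nu$.

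For each $c$ there are at most $\kappa^h$ strings $\beta$ giving $b_{i_u} \ne c_u$ for all $u$. So the set where (\ref{unstr}) is non-zero is covered by $\kappa^h$ sets of the form
$$
W\ =\ \bigcup_c\ (Y_c \cap X_{\beta(c)})\ .
$$
Any function on $W$ can be obtained by interpolating on each $X_{\beta(c)}$, multiplying by the characteristic function of $Y_c$, and adding. It is thus given by a multilinear polynomial of degree at most $k/2 + D$ in each group. Comparing dimensions,
$$
|W|\ \le\ \prod_{\nu \le n}\ \sum_{i \le k/2 + D} \binom{|J_\nu|}{i}\ \le\ 2^{|J|} \Big(\frac12 + O\Big(\frac{D + n\delta}{\sqrt k}\Big)\Big)^n\ .
$$
For large $C$ this is at most $2^{|J|}(1/2+\epsilon)^{jh}$. Multiplying by $\kappa^h$ gives $2^{|J|}\rho^h$.
\qed

\noindent
{\bf Proof of Theorem \ref{ef}.}
Delete unused extension polynomials and pad the refutation to length $s + 2^{d^c}$, for a large constant $c$. Every set and matrix in the proof of Lemma \ref{hit} can then be listed in polynomial time. That proof uses only exact counting of such sets, explicit interpolation, an elementary bound on binomial coefficients, and the fact that a spanning set has at least as many elements as the dimension, which is proved by Gaussian elimination.

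So Cook's theory PV proves the lemma for padded inputs, under the hypothesis $|\ea|\rho^h < 1$. Evaluating the NS identity at $\overline a, \overline b$, it proves that a system with such a padded refutation has no solution. By Cook's translation \cite{Cook} (cf.\ \cite{prf}) this statement has polynomial size Extended Frege proofs. Substituting the given refutation into them yields the first bound.

If $d \le N$, the dense representation forces $d = O(\log s)$. Otherwise it forces $N = O(\log s)$, and exhaustive search is short. This gives the second bound.
\qed

\section{Consequences for the lower bound problem} \label{lower}

We first explain why the trees of Section \ref{trees} have to succeed against every oracle, rather than with high probability as in \cite{Kra}.

Recall that a degree $d$ design for $\fa$ is an $\fp$-linear map $\omega$ from polynomials of degree at most $d$ to $\fp$, with $\omega(1) = 1$, that vanishes on the multiples of members of $\fa$. A {\bf $(d,e,\gamma)$-solution} is a non-empty finite set of such designs with the following property: every tree of height at most $e$ querying polynomials of degree at most $d$ fails to output a conflict pair for at least a fraction $\gamma$ of them.

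By \cite[Thm.3.2]{Kra}, an ENS- or UENS-refutation of degree $d$ with $S$ extension polynomials and accuracy $h \ge p\ln(2S^2)$ excludes $(d, h + \log S, S^{-1})$-solutions. The approach of \cite{Kra,Kra26} is to construct one. It turns out that they are excluded whether or not a refutation exists.

\begin{theorem} \label{nops}
Let $\fa$ be an unsolvable system of polynomials of degree at most $d$, where $d \ge 2$. If $k \ge 1$ and $\gamma > 2p^{-k}$, then $\fa$ has no $(d, 2k + \lceil \log k \rceil, \gamma)$-solution. In particular, it has no $(d, h + \log S, S^{-1})$-solution with $S \ge 16$ and $h \ge p \ln(2S^2)$.
\end{theorem}

\prf
For a design $\omega$ consider the bilinear form
$$
B(g,g')\ :=\ \omega(gg') - \omega(g)\,\omega(g')\ , \qquad \deg g \le 1\ ,\ \deg g' \le d-1\ .
$$
It is not identically zero. Otherwise $\omega$ would be the evaluation at the point $(\omega(x_i))_i$, and this point would solve $\fa$.

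Choose uniformly and independently polynomials $g_i$ of degree at most $1$ and $g'_{ij}$ of degree at most $d-1$, for $i,j \le k$. Query all $g_i$, and then for each $j$ query $\sum_i (g_i - \omega(g_i))g'_{ij}$. The answer is $\sum_i B(g_i, g'_{ij})$. If one of these answers is non-zero, binary search finds a conflict pair in $\lceil \log k \rceil$ more queries.

All the linear forms $B(g_i, \cdot)$ vanish with probability at most $p^{-k}$. If one does not, the $k$ answers are uniform and independent. So the random tree fails for each design with probability at most $2p^{-k}$. By averaging, for any set of designs some fixed tree fails on at most this fraction.

For the second statement take the least $k$ with $p^k > 2S$. Then $k \le \log S + 2$, and the height is at most $2\log S + 5 + \log(\log S + 2)$. For $S \ge 16$ this is less than $3.77 \log S + 1.38$, which is less than $h + \log S$.
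\qed

Theorems \ref{main} and \ref{prime} offer other targets. For a prime modulus nothing is lost, up to quasi-polynomial factors, by studying pigeonhole refutations, or $\rl$ applied to $\Phi^{(d)}$. For all moduli at once we have the following.

\begin{corollary}
Let $\Phi_n$ be polynomial size CNFs. Assume that for no polylogarithmic $d$ do the formulas $\Phi_n^{(d)}$ have stabbing planes refutations with quasi-polynomial size and coefficients. Then for no $m$ and $\ell$ do $\Phi_n$ have quasi-polynomial size $F_\ell(\md_m)$-refutations.
\end{corollary}

The simulations also transfer proof search. Call a proof system weakly automatable if satisfiable CNFs can be told from CNFs with refutations of size $S$ in time quasi-polynomial in $S$ and the size of the formula. The map $\Phi \mapsto \Phi^{(d)}$ preserves satisfiability, so we get:

\begin{corollary}
If cutting planes is weakly automatable, so is every $F_\ell(\md_m)$. If $\rl$ is weakly automatable, so is every $F_\ell(\md_p)$ on CNFs of bounded width.
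\end{corollary}

The names for conjunctions cannot be omitted. The clique-coloring formulas with a large gap have quasi-polynomial constant depth refutations by Theorem \ref{mpw}, but need exponential size in cutting planes \cite{Pud}. Similarly, the weak pigeonhole principle on a bounded degree expander requires linear degree in polynomial calculus \cite{AR}. By \cite[Thm.1.1]{Pang} it therefore needs size $2^{n^{\Omega(1)}}$ in resolution over equations of degree $\epsilon \log n$, for a small $\epsilon > 0$. So $d$ in Theorem \ref{prime} must be at least logarithmic.

\begin{problem}
Are there unsatisfiable CNFs $\Phi_n$ of polynomial size such that no $(\log n)^{O(1)}$-trees refute the systems $\sa_{\Phi_n}$?
\end{problem}

\begin{problem}
Does every system with a UENS-refutation of polylogarithmic degree have a pigeonhole refutation of polylogarithmic degree with quasi-polynomially many rows?
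\end{problem}

\end{document}
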